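# A short proof of Latała's maximal inequality, with sharp constants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S_1,\dots,S_n$ be the partial sums of independent real random variables. Latała proved that for all real $a_1,\dots,a_n$ and $t>0$,
$$\mathbb P\Big(\max_k\big||S_k|-a_k\big|>11t\Big)\le 30\max_k\mathbb P\big(\big||S_k|-a_k\big|>t\big).$$
We give a proof of a few lines, using only the triangle inequality and independence. It replaces both 11 and 30 by 3, and neither 3 can be lowered while the other is kept.

## 1. Introduction

Throughout, $X_1,\dots,X_n$ are independent, $S_k=X_1+\dots+X_k$, and maxima are taken over $1\le k\le n$.

### Known results

For summands in a separable Banach space, the Lévy–Ottaviani inequality, also known as Etemadi's inequality ([1], [2, Proposition 1.1.1]), states that
$$\mathbb P\Big(\max_k\|S_k\|>3t\Big)\le 3\max_k\mathbb P(\|S_k\|>t).$$
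Szewczak [4] lowered the factor on the right from 3 to 2.

Latała [3, Theorem 1.1] proved a centered version for real summands: for all real $a_1,\dots,a_n$ and $t>0$,
$$\mathbb P\Big(\max_k\big||S_k|-a_k\big|>C_1t\Big)\le C_2\max_k\mathbb P\big(\big||S_k|-a_k\big|>t\big),\tag{1}$$
with $C_1=11$ and $C_2=30$. He also showed that (1) fails in infinite-dimensional Hilbert space.

His proof splits the indices into three classes, according to the size of $a_k$ and the distance between $S_k$ and an independent copy. Two classes are treated by separate reductions to the Lévy–Ottaviani inequality. The remaining class requires a lemma on four points of the line and a stopping-time argument. I know of no other proof of (1), and of no improvement of its constants.

### What is new

The main contribution is the proof in Section 2. It needs no splitting of the indices, no independent copy and no earlier maximal inequality. It also gives a stronger result.

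**Theorem 1.** *Let $X_1,\dots,X_n$ be independent real random variables. For all real $a_1,\dots,a_n$ and $t>0$,*
$$\mathbb P\Big(\max_k\big||S_k|-a_k\big|>3t\Big)\le 3\max_k\mathbb P\big(\big||S_k|-a_k\big|>t\big).$$

Since $3\le 11$ and $3\le 30$, this contains Latała's theorem. The later sections are complements and are not used in the proof. Section 3 shows that the constants are sharp. Section 4 records what the same argument gives for Lipschitz functions on a Banach space.

Decomposing an event according to a first passage time is the classical device of Kolmogorov, Lévy and Ottaviani. We apply it to the walk run *backwards* from a deterministic guess $c$ for its endpoint $S_n$. On the line, the two guesses $c=\pm a_n$ suffice.

## 2. Proof of Theorem 1

The functions $f_k(x)=\big||x|-a_k\big|$ are 1-Lipschitz. Put
$$p=\max_k\mathbb P\big(f_k(S_k)>t\big),\qquad E=\Big\{\max_k f_k(S_k)>3t\Big\}.$$

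Fix $c\in\mathbb R$ and define
$$Z_k=c-(X_{k+1}+\dots+X_n),\qquad 1\le k\le n,$$
so that $Z_n=c$. Let $L$ be the **largest** $k$ with $f_k(Z_k)>2t$, and let $L=0$ if there is none. For $k\ge1$, the event $\{L=k\}$ is determined by $Z_k,\dots,Z_n$, hence by $X_{k+1},\dots,X_n$. It is therefore independent of $S_k$.

Suppose that $E$ occurs and $|S_n-c|\le t$. Since $S_k-Z_k=S_n-c$, we have $|f_k(S_k)-f_k(Z_k)|\le t$ for every $k$. At an index with $f_k(S_k)>3t$, this gives $f_k(Z_k)>2t$, so $L\ge1$. At the index $L$, it gives $f_L(S_L)>t$. Hence
$$\mathbb P\big(E\cap\{|S_n-c|\le t\}\big)\le\sum_{k=1}^n\mathbb P(L=k)\,\mathbb P\big(f_k(S_k)>t\big)\le p.\tag{2}$$

Finally, at least one of the events
$$\{|S_n-a_n|\le t\},\qquad\{|S_n+a_n|\le t\},\qquad\{f_n(S_n)>t\}$$
always occurs. By (2) with $c=\pm a_n$, each of the first two meets $E$ in a set of probability at most $p$. The third has probability at most $p$. Thus $\mathbb P(E)\le 3p$. $\qquad\blacksquare$

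## 3. Sharpness

**Proposition 2.** *Suppose that (1) holds with constants $C_1,C_2>0$ for all $n$, all independent real $X_k$, all $a_k$ and all $t>0$. Then $C_2\ge3$. If $C_1<3$, then $C_2\ge4$.*

*Proof.* Let $Y$ be a real random variable and let $A_1,\dots,A_n$ be two-point subsets of $\mathbb R$. Write $A_k=\{m_k-a_k,\,m_k+a_k\}$ with $a_k>0$. Put $X_1=Y-m_1$ and $X_k=m_{k-1}-m_k$ for $k\ge2$. These variables are independent, because all but the first are constant. Moreover $S_k=Y-m_k$, so
$$\big||S_k|-a_k\big|=\operatorname{dist}(Y,A_k).$$

First let $Y$ be uniform on $\{0,1,2\}$, and let $A_1,A_2,A_3$ be the two-point subsets of this set. Each distance equals 1 with probability $1/3$ and equals 0 otherwise. The maximum of the three distances is always 1. For $0<t<\min(1,1/C_1)$, inequality (1) reads $1\le C_2/3$.

Next let $Y$ be uniform on $\{0,2,4,6\}$, and take the four sets in the following table, whose entries are $\operatorname{dist}(Y,A_k)$.

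| | $Y=0$ | $Y=2$ | $Y=4$ | $Y=6$ |
|---|---|---|---|---|
| $A_1=\{3,5\}$ | 3 | 1 | 1 | 1 |
| $A_2=\{-1,5\}$ | 1 | 3 | 1 | 1 |
| $A_3=\{1,7\}$ | 1 | 1 | 3 | 1 |
| $A_4=\{1,3\}$ | 1 | 1 | 1 | 3 |

For $t=1$ and $C_1<3$, inequality (1) reads $1\le C_2/4$. $\qquad\blacksquare$

## 4. The same argument in general

Section 2 used only two properties of the functions $f_k$: they are 1-Lipschitz, and the set $\{f_n\le t\}$ is covered by two balls of radius $t$. The general statement is as follows.

**Theorem 3.** *Let $X_1,\dots,X_n$ be independent random vectors in a separable Banach space $F$. Let $f_1,\dots,f_n\colon F\to\mathbb R$ be 1-Lipschitz, and let $t,r>0$. If $\{x: f_n(x)\le t\}$ is covered by $N$ closed balls of radius $r$, then*
$$\mathbb P\Big(\max_k f_k(S_k)>t+2r\Big)\le (N+1)\max_k\mathbb P\big(f_k(S_k)>t\big).$$

*Proof.* Let $E$ be the event on the left and $p$ the maximum on the right. Let $c$ be the center of one of the balls, and put $Z_k=c-(S_n-S_k)$. Let $L$ be the largest $k$ with $f_k(Z_k)>t+r$, or 0 if there is none. As before, $\{L=k\}$ is independent of $S_k$ for $k\ge1$.

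On $E\cap\{\|S_n-c\|\le r\}$ we have $|f_k(S_k)-f_k(Z_k)|\le r$ for all $k$, so $L\ge1$ and $f_L(S_L)>t$. This event therefore has probability at most
$$\sum_{k=1}^n\mathbb P(L=k)\,\mathbb P\big(f_k(S_k)>t\big)\le p.$$
Sum over the $N$ balls and add $\mathbb P(f_n(S_n)>t)\le p$. $\qquad\blacksquare$

We note three special cases.

1. **Norms.** Taking $f_k=\|\cdot\|$, $r=t$ and $N=1$ recovers Szewczak's inequality [4]. Here $c=0$, and the proof is the usual first-passage decomposition for the reversed sums $S_n-S_k$. No novelty is claimed for this case.

2. **Distances to finite sets.** If $A_1,\dots,A_n\subset F$ are nonempty and $A_n$ has at most $N$ points, then
$$\mathbb P\Big(\max_k\operatorname{dist}(S_k,A_k)>3t\Big)\le(N+1)\max_k\mathbb P\big(\operatorname{dist}(S_k,A_k)>t\big).$$
The factor $N+1$ is optimal already for $F=\mathbb R$. To see this, take $n=N+1$, $t=1/4$, $X_1$ uniform on $\{1,\dots,n\}$, $X_k=0$ for $k\ge2$, and $A_k=\{1,\dots,n\}\setminus\{k\}$. Both sides then equal 1.

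3. **Any $C_1>1$ is possible in (1).** For an integer $m\ge1$, the set $\{x\in\mathbb R: \big||x|-a_n\big|\le t\}$ is covered by $2m$ closed intervals of radius $t/m$. Hence (1) holds with
$$C_1=1+\frac2m,\qquad C_2=2m+1.$$
For example, $m=14$ shows that Latała's inequality, with its original factor 30, remains true when 11 is replaced by $8/7$.

## References

[1] N. Etemadi, *On some classical results in probability theory*, Sankhyā Ser. A **47** (1985), 215–221.

[2] S. Kwapień and W. A. Woyczyński, *Random Series and Stochastic Integrals: Single and Multiple*, Birkhäuser, Boston, 1992.

[3] R. Latała, *Maximal inequalities for centered norms of sums of independent random vectors*, in: High Dimensional Probability VI, Progr. Probab. **66**, Birkhäuser, Basel, 2013; arXiv:1501.00698.

[4] Z. S. Szewczak, *On the maximal Lévy–Ottaviani inequality for sums of independent and dependent random vectors*, Bull. Polish Acad. Sci. Math. **61** (2013), 155–160.
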